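\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Short Proof that Hausdorff Measure Gives a KMS State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ionescu and Kumjian proved that if a local homeomorphism of a compact
metric space satisfies their local scaling condition, then normalized
Hausdorff measure defines a KMS state on the associated groupoid
$C^*$-algebra, at inverse temperature equal to the Hausdorff dimension.
We give a short direct proof, in which a Radon--Nikod\'ym derivative is
trapped between powers of Lipschitz constants. The proof needs the
scaling limit only pointwise, so it also covers the Sierpinski octafold,
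which previously required a separate argument.
\end{abstract}

\maketitle

\section{Introduction}

A map that stretches distances by factors between $p$ and $q$ stretches
$\beta$-dimensional Hausdorff measure by factors between $p^\beta$ and
$q^\beta$. Its Jacobian therefore lies between $p^\beta$ and $q^\beta$
almost everywhere. Since there are only countably many rational numbers,
bounds of this kind can be used all at once, and they determine the
Jacobian exactly. The aim of this note is to show that this observation
is all the geometry needed for the main theorem of Ionescu and Kumjian
\cite{IK}.

The KMS condition describes equilibrium in a $C^*$-dynamical system (see
\cite{BR}). Renault related it, for groupoid $C^*$-algebras, to
quasi-invariant measures \cite[Proposition II.5.4]{Ren}, and Neshveyev
\cite{Nes} described all the KMS states of the dynamics given by a
cocycle on an \'etale groupoid. Ionescu and Kumjian showed that Hausdorff
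measure supplies such states. Related results for higher-rank graphs
appear in \cite{FGLP}.

Let $T$ be a local homeomorphism of a compact metric space $(X,\rho)$,
and suppose that $\varphi\in C(X,\mathbb R)$ satisfies
\begin{equation}\label{eq:limit}
e^{\varphi(x)}=\lim_{y\to x}\frac{\rho(Tx,Ty)}{\rho(x,y)}
\end{equation}
at every non-isolated point $x$. The function $\varphi$ determines an
action $\alpha$ of $\mathbb R$ on the $C^*$-algebra of the
Renault--Deaconu groupoid of $(X,T)$. By \cite[Theorem 3.4]{IK},
normalized Hausdorff measure gives an $(\alpha,\dim X)$-KMS state,
provided that $T$ also satisfies the \emph{local scaling condition}: the
quotient in \eqref{eq:limit} has a continuous extension to $X\times X$
with no zeros on the diagonal. We prove the same conclusion from
\eqref{eq:limit} alone (see Theorem~\ref{thm:main}). The possibility of
weakening the hypothesis was raised in the introduction of \cite{IK}.

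The proof in \cite{IK} uses two results of Renault to reduce the theorem
to a transformation rule for Hausdorff measure under $T$. It obtains the
rule from a uniform $\varepsilon$--$\delta$ form of local scaling, by
partitioning into small sets and comparing upper and lower sums. Nica
\cite[Lemma 4.3]{Nic}, following an observation of Sullivan \cite{Sul},
proves the analogous rule for M\"obius maps by a similar partition. The
proof below has no uniform estimate, no partition into small sets and no
error term to be summed. It also needs neither of the two reductions,
because on a basic open set of the groupoid the transformation rule is
itself the KMS identity.

The ingredients are classical. Covering the domain of a map by countably
many sets on which it is Lipschitz is a standard device; see
\cite[3.2.2]{Fed}, and \cite[Section 2]{Dud}, which follows Varberg
\cite{Var}. Magnani \cite{Mag} treats the Jacobian of a map of metric
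spaces as the density of a pull-back measure, using a Vitali covering
hypothesis that we do not need. The convolution computation at the end of
our proof goes back to Renault and appears in the proof of
\cite[Theorem 1.3]{Nes}. What we contribute is the shorter route and the
weaker hypothesis.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:main} contains
the proof, and Section~\ref{sec:ex} revisits two examples from \cite{IK}.

\section{Preliminaries}\label{sec:prelim}

Let $(X,\rho)$ be a compact metric space and let $\beta$ be its Hausdorff
dimension. The Hausdorff measure of a Borel set $B\subset X$ is
\[
\mu^\beta(B)=\lim_{\delta\to0}\ \inf\Bigl\{\sum_k(\diam A_k)^\beta :
B\subset\bigcup_kA_k,\ \diam A_k\le\delta\Bigr\}.
\]
We keep the standing assumptions of \cite{IK} that $0<\beta<\infty$ and
$0<\mu^\beta(X)<\infty$, and we put $\mu=\mu^\beta/\mu^\beta(X)$. If $h$
is a $q$-Lipschitz map from a Borel set $B$ onto a Borel set $hB$ of $X$,
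then
\begin{equation}\label{eq:lip}
\mu(hB)\le q^\beta\mu(B),
\end{equation}
because a cover $\{A_k\}$ of $B$ yields the cover $\{h(A_k\cap B)\}$ of
$hB$, in which diameters have grown by a factor of at most $q$.

For a local homeomorphism $T:X\to X$, the \emph{Renault--Deaconu
groupoid} (see \cite{Dea}) is
\[
G=\{(x,m-n,y): x,y\in X,\ m,n\ge0,\ T^mx=T^ny\}.
\]
Its product is $(x,k,y)(y,l,z)=(x,k+l,z)$, and its units $(x,0,x)$ are
identified with the points of $X$. Suppose that $U,V\subset X$ are open,
that $T^m|_U$ and $T^n|_V$ are injective, and that $T^mU=T^nV$. Then
$h=(T^m|_U)^{-1}\circ T^n|_V$ is a homeomorphism of $V$ onto $U$. The
sets
\begin{equation}\label{eq:basic}
Z(U,V,m,n)=\{(hy,m-n,y):y\in V\}
\end{equation}
form a base for the topology of $G$.

The algebra $C^*(G)$ is the universal completion of $C_c(G)$, with the
operations
\[
(a*b)(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}a(\gamma_1)b(\gamma_2),
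\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.
\]
Restriction to $X$ extends to a conditional expectation
$E:C^*(G)\to C(X)$, so $\omega_\mu(a)=\int_XE(a)\,d\mu$ is a state. Each
$\varphi\in C(X,\mathbb R)$ gives a continuous cocycle
\[
c_\varphi(x,m-n,y)=\sum_{j=0}^{m-1}\varphi(T^jx)
-\sum_{j=0}^{n-1}\varphi(T^jy),
\]
and hence an action $\alpha$ of $\mathbb R$ on $C^*(G)$ such that
$\alpha_t(a)=e^{itc_\varphi}a$ for $a\in C_c(G)$ (see
\cite[Section II.5]{Ren}).

A state $\omega$ is an \emph{$(\alpha,\beta)$-KMS state} if
$\omega(ab)=\omega(b\,\alpha_{i\beta}(a))$ for all entire elements $a$
and $b$. It is enough to check this on a dense $\alpha$-invariant
$*$-subalgebra of entire elements
\cite[Definition 5.3.1 and Proposition 5.3.7]{BR}. The algebra $C_c(G)$
is such a subalgebra, and on it $\alpha_{i\beta}(a)=e^{-\beta c_\varphi}a$.

\section{The Main Result}\label{sec:main}

We first restate \eqref{eq:limit} in a form that makes sense at isolated
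points as well.

\begin{defn}
Let $h$ be a continuous map from an open subset of $X$ into $X$. We say
that $h$ has \emph{scale} $d>0$ at $x$ if, whenever $0<p<d<q$, the
inequalities
\begin{equation}\label{eq:pq}
p\,\rho(x,y)\le\rho(hx,hy)\le q\,\rho(x,y)
\end{equation}
hold for all $y$ in some neighborhood of $x$.
\end{defn}

Thus \eqref{eq:limit} says that $T$ has scale $e^{\varphi(x)}$ at every
$x$. Multiplying and inverting the inequalities \eqref{eq:pq} gives the
chain rule. If $h$ has scale $d$ at $x$ and $g$ has scale $d'$ at $hx$,
then $g\circ h$ has scale $d'd$ at $x$. If $h$ is a homeomorphism between
open sets, then $h^{-1}$ has scale $1/d$ at $hx$.

\begin{lem}\label{lem:change}
Let $h:V\to U$ be a homeomorphism between open subsets of $X$, and let
$D:V\to(0,\infty)$ be continuous. If $h$ has scale $D(x)$ at each
$x\in V$, then
\[
\int_Uf\,d\mu=\int_V(f\circ h)\,D^\beta\,d\mu
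\]
for every bounded Borel function $f$ on $U$.
\end{lem}

\begin{proof}
Define a finite Borel measure on $V$ by $\nu(B)=\mu(hB)$. We must show
that $d\nu/d\mu=D^\beta$. For rationals $0<p<q$ and $W$ in a fixed
countable base of $V$, put
\[
F(p,q,W)=\{x\in W:\text{\eqref{eq:pq} holds for all }y\in W\}.
\]
This set is closed in $W$. Applying \eqref{eq:lip} to $h$ and to $h^{-1}$
gives
\[
p^\beta\mu(B)\le\nu(B)\le q^\beta\mu(B)
\qquad\text{for all Borel }B\subset F(p,q,W).
\]
By hypothesis, $x$ lies in $F(p,q,W)$ for some $W$ whenever $p<D(x)<q$.
In particular these countably many sets cover $V$, so $\nu\ll\mu$. The
derivative $J=d\nu/d\mu$ satisfies $p^\beta\le J\le q^\beta$ almost
everywhere on each $F(p,q,W)$. For $x$ outside the union of the
exceptional null sets, we therefore have $p^\beta\le J(x)\le q^\beta$ for
all rationals $0<p<D(x)<q$. That is, $J(x)=D(x)^\beta$.
\end{proof}

\begin{thm}\label{thm:main}
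Let $(X,\rho)$, $\beta=\dim X$ and $\mu=\mu^\beta/\mu^\beta(X)$ be as in
Section~\ref{sec:prelim}. Let $T:X\to X$ be a local homeomorphism, and
let $\varphi\in C(X,\mathbb R)$ satisfy \eqref{eq:limit} at every
non-isolated point. Then $\omega_\mu$ is an $(\alpha,\beta)$-KMS state on
$C^*(G)$, where $\alpha$ is the action defined by $c_\varphi$.
\end{thm}

\begin{proof}
Let $a,b\in C_c(G)$. By linearity we may assume that $a$ is supported in
one basic set $Z(U,V,m,n)$. Let $h:V\to U$ be as in \eqref{eq:basic}, and
write $\gamma_y=(hy,m-n,y)$. By the chain rule,
$h=(T^m|_U)^{-1}\circ T^n|_V$ has scale
\[
\exp\Bigl(\sum_{j=0}^{n-1}\varphi(T^jy)
-\sum_{j=0}^{m-1}\varphi(T^jhy)\Bigr)=e^{-c_\varphi(\gamma_y)}
\]
at $y\in V$. The function $E(a*b)$ vanishes off $U$, and
$E(b*\alpha_{i\beta}(a))$ vanishes off $V$. For $y\in V$ the convolution
sums reduce to single terms:
\[
E(a*b)(hy)=a(\gamma_y)b(\gamma_y^{-1}),\qquad
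E(b*\alpha_{i\beta}(a))(y)
=b(\gamma_y^{-1})e^{-\beta c_\varphi(\gamma_y)}a(\gamma_y).
\]
Lemma~\ref{lem:change}, with $f=E(a*b)$, now gives
\[
\omega_\mu(a*b)
=\int_Va(\gamma_y)b(\gamma_y^{-1})e^{-\beta c_\varphi(\gamma_y)}\,d\mu(y)
=\omega_\mu(b*\alpha_{i\beta}(a)).\qedhere
\]
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 3.4]{IK} are those of
Theorem~\ref{thm:main} together with the local scaling condition, so that
theorem follows in full. We have not used \cite[Proposition 3.2]{IK} or
any other result of that paper.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Cuntz algebras}
Let $n\ge2$ and $r_1,\dots,r_n\in(0,1)$. Give
$X=\{1,\dots,n\}^{\mathbb N}$ the metric in which distinct sequences with
longest common prefix $x_0\dots x_{k-1}$ are at distance
$r_{x_0}\cdots r_{x_{k-1}}$. The dimension $\beta$ solves
$\sum_jr_j^\beta=1$, and $\mu^\beta(X)=1$ (see \cite[Section 4.1]{IK}).
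The shift has scale $1/r_{x_0}$ at $x$. Here $C^*(G)=\mathcal O_n$, the
generator $S_j$ is the indicator function of $\{(jx,1,x):x\in X\}$, and
$\alpha_t(S_j)=r_j^{-it}S_j$. Theorem~\ref{thm:main} produces the KMS
state found by Evans \cite{Eva}. For $a=S_j$ and $b=S_j^*$, the KMS
identity says that the sequences beginning with $j$ have measure
$r_j^\beta$.

\subsection{The Sierpinski octafold}
We recall the example of \cite[Section 4.6]{IK}. Let $e_1,e_2,e_3$ be the
standard basis of $\mathbb R^3$. For each of the four choices of signs
with $\epsilon_1\epsilon_2\epsilon_3=1$, take the Sierpinski gasket with
vertices $\epsilon_1e_1$, $\epsilon_2e_2$, $\epsilon_3e_3$. Let $X$ be
the union of these gaskets, with the Euclidean metric. Then
$\beta=\log3/\log2$ and $0<\mu^\beta(X)<\infty$ (see \cite{Hut}). Each
gasket consists of three half-size copies, called cells. The local
homeomorphism $T$ is affine on each cell, fixes the points $\pm e_i$, and
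sends $(\epsilon_ie_i+\epsilon_je_j)/2$ to $-\epsilon_i\epsilon_je_k$
when $\{i,j,k\}=\{1,2,3\}$. On each cell it is a similarity of ratio $2$.

There are finitely many cells and they are closed, so every $y$ near
enough to $x$ shares a cell with $x$. Hence \eqref{eq:limit} holds with
$\varphi=\log2$, and Theorem~\ref{thm:main} shows that $\omega_\mu$ is a
KMS state at inverse temperature $\log3/\log2$.

This conclusion needed its own argument in \cite{IK}, because the local
scaling condition fails. To see the failure, put $u=(e_1+e_2)/2$,
$y_t=(1-t)u+te_1$ and $z_t=(1-t)u+te_2$ for $0<t<1$. Then
\[
Ty_t-Tz_t=t(e_1-e_2)=y_t-z_t.
\]
The quotient in \eqref{eq:limit} is thus $1$ at $(y_t,z_t)$ and $2$ at
$(u,y_t)$, and both pairs tend to $(u,u)$ as $t\to0$. So
Theorem~\ref{thm:main} is strictly more general than
\cite[Theorem 3.4]{IK}.

\end{document}
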